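\documentclass{amsart}
\usepackage{amssymb, mathtools, enumitem}
\usepackage[parfill]{parskip}
\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Corollary}[subsection]{Corollary}
\newtheorem{Proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[subsection]{Remark}
\newtheorem{Example}[subsection]{Example}
\newtheorem{Problem}[subsection]{Problem}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Moore}{Moore}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ci}{C_{\infty}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\bo}{\boldsymbol{\omega}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\RR}{\mathcal{R}}
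\usepackage{hyperref}

\title[\(A\)-expansions and power eigenvalues]{Modular forms for \(\GL(r,\mathbb{F}_q[T])\): \(A\)-expansions and eigenforms with power eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every rank \(r\) we construct Drinfeld cusp forms on which the Hecke operators \(T_{\pp,i}\) have the eigenvalues \(\pi^{n_1+\dots+n_i}\), where \(\pi\) is the monic generator of \(\pp\) and \(n_1<\dots<n_r\) is any sequence subject to a congruence and a condition on \(p\)-adic digits. We then define \(A\)-expansions in arbitrary rank and decide which of them are modular. This gives a Hecke-equivariant lift from rank \(r-1\) to rank \(r\), of which the coefficient forms \(g_1,\dots,g_r\) and the form \(h\) are special values. Finally we find all \(n\) for which \(h^n\) is an eigenform, together with the eigenvalues.
\end{abstract}

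\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let \(A=\FF_q[T]\). For each prime \(\pp=(\pi)\) of \(A\), with \(\pi\) monic, the Drinfeld modular forms for \(\Gamma=\GL(r,A)\) carry Hecke operators \(T_{\pp,1},\dots,T_{\pp,r}\). This paper deals with eigenforms whose eigenvalues are powers of \(\pi\).

In rank two many such forms are known. The first were the Eisenstein series, the discriminant \(\Delta\) and its root \(h\), see \cite{Gek88}. L\'opez \cite{Lop} expanded \(\Delta\) and \(h\) into series indexed by the monic elements of \(A\). Petrov \cite{Pet13} showed that the \textbf{\(A\)-expansion} \(\sum_a a^{k-n}G_n(t(az))\) is a cusp form with eigenvalues \(\pi^n\) whenever \(k-2n\) is a positive multiple of \(q-1\) and \(n\le p^{v_p(k-n)}\). De Vries \cite{dV} found further power eigenvalues by means of a trace formula.

Much less is known for \(r>2\). Basson, Breuer and Pink \cite{BBP} treated the Eisenstein series. For the operator \(T_{\pp,r-1}\), Basson \cite{Bas} treated the coefficient forms \(g_1,\dots,g_r=\Delta\), and Gezmi\c{s} and \"Ulkem \cite{GU} a family of cusp forms with the eigenvalue \(\pi^{1+q+\dots+q^{r-2}}\). Gekeler (\cite{Gek25}, Theorem 5.8 and Corollary 5.9) proved for all \(i\) that
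\[
	T_{\pp,i}\,g_j=\pi^{q^{\min(i,j)}-1}g_j,\qquad T_{\pp,i}\,h=\pi^{1+q+\dots+q^{i-1}}h. \tag{0.1}
\]
He left open the eigenvalues on the powers of \(h\), already on \(h^2\), and asked for \(A\)-expansions in higher rank other than those of Eisenstein series. The latter question is also raised in \cite{GU}. We extend (0.1) in three ways.

First, call a sequence \(0<n_1<\dots<n_r\) \emph{admissible} if its terms are congruent modulo \(q-1\) and if \(n_{i+1}-1\) has the \(p\)-adic digit \(p-1\) wherever \(n_i-1\) has a non-zero digit. Theorem \ref{T.power} attaches to each such sequence a cusp form \(f\neq0\) with
\[
	T_{\pp,i}f=\pi^{n_1+\dots+n_i}f\qquad\text{for all \(\pp\) and \(i\)},
\]
and has a variant for shorter sequences. The eigenvalues in (0.1) belong to the sequences \((q-1)(1,q,\dots,q^{j-1})\) and \((1,q,\dots,q^{r-1})\), and the one in \cite{GU} to \((1,q,\dots,q^{r-2},q^n)\). For \(r=p=2\), the eigenvalues of each single \(T_{\pp,1}\) so obtained were found in \cite{dV}.

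Second, let \(F\) be a modular form of rank \(r-1\) and \(\Lambda=Az\oplus\Lambda'\) a lattice of rank \(r\). The series that replaces Petrov's is
\[
	\sum_{L\supset\Lambda'}\frac{F(L)}{[L:\Lambda']^{n}}\sum_{\lambda\in L}\frac{1}{(z-\lambda)^{n}}, \tag{0.2}
\]
where \(L\) runs through \emph{all} super-lattices of \(\Lambda'\), and \([L:\Lambda']\in A\) is the index. Theorem \ref{T.lift} says exactly for which \((n,F)\) this is, up to a constant term, a modular form \(\Lift_n(F)\), and shows that
\[
	T_{\pp,i}\circ\Lift_n=\pi^n\,\Lift_n\circ\, T_{\pp,i-1}.
\]
Petrov's theorem is the cuspidal case of rank two. The forms \(g_1,\dots,g_r\) and \(h,h^2,\dots,h^q\) are all lifts, and (0.1) follows anew.

Third, Theorem \ref{T.h} states that in each rank \(r\ge2\) the power \(h^n\) is an eigenform if and only if the pair \((n,qn)\) is admissible. The eigenvalues then are \(\pi^{n(1+q+\dots+q^{i-1})}\). If \(q\) is not prime, there are infinitely many such \(n\) prime to \(p\); for \(q=4\) they are \(1,3,11,43,171,\dots\)

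The second and third results are equivalences. We have not been able to prove the converse of the first, see Problem \ref{P.converse}.

Several ideas are borrowed. In rank two, hyperderivatives were related to \(A\)-expansions and Poincar\'e series by Petrov \cite{Pet15}, and B\"ockle, Gr\"af and Perkins \cite{BGP} filtered the cusp forms along the composition factors of symmetric powers. Our digit condition is modelled on the highest weights of these factors (see Doty \cite{Doty}), though the proofs use no representation theory. The spaces \(W_n\) of Section \ref{S.expansions} generalize Property 5.1 of \cite{Gek25}, and the shape of (0.2) resembles that of the Maass lift to Siegel modular forms.

The paper is organized as follows. Section \ref{S.setting} collects known facts. Section \ref{S.power} constructs the eigenforms from Poincar\'e series. In Section \ref{S.expansions} we characterize the forms with an \(A\)-expansion through the operators \(T_{\pp,1}\), and in Section \ref{S.lift} we deduce the lifting theorem. Section \ref{S.h} treats the powers of \(h\).

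\textbf{Notation.} We follow \cite{Gek25}. Thus \(\FF=\FF_q\) with \(q=p^e\), \(K=\FF(T)\), \(K_\infty=\FF((T^{-1}))\), and \(\Ci\) is the completed algebraic closure of \(K_\infty\), with \(|T|=q\). We put \(w_i=(q^i-1)/(q-1)\). A prime on an object refers to rank \(r-1\). Digits are always digits in base \(p\).

\section{The setting}\label{S.setting}

(See \cite{BBP} and Sections 1--4 of \cite{Gek25}.)

\subsection{Modular forms}
Let \(\Psi^r\) be the connected analytic space of columns \(\bo\in\Ci^r\) with \(K_\infty\)-linearly independent entries, and \(\Lambda_{\bo}=\sum A\omega_i\). The fundamental domain \(\mathbf F\) consists of the \(\bo\) with orthogonal entries, \(|\omega_1|\ge\dots\ge|\omega_r|\) and \(\omega_r=1\). A \textbf{modular form} of weight \(k\) and type \(\ell\in\mathbb Z/(q-1)\) is a holomorphic function \(f\) on \(\Psi^r\), bounded on \(\mathbf F\), with
\[
	f(c\gamma\bo)=c^{-k}(\det\gamma)^{-\ell}f(\bo)\qquad(c\in\Ci^*,\ \gamma\in\Gamma).
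\]
These make up the finite-dimensional space \(M_{k,\ell}\). Each lattice is a multiple of some \(\Lambda_{\bo}\) with \(\bo\in\mathbf F\), whence
\begin{equation}\label{E.bound}
	|f(\bo)|\le \mathrm{const}\cdot\big(\min\{|\lambda| : 0\ne\lambda\in\Lambda_{\bo}\}\big)^{-k}.
\end{equation}
We allow \(r=1\), where the modular forms are the \(c\,\omega_1^{-k}\) with \(k\ge0\).

A \textbf{super-lattice} of \(\Lambda=\Lambda_{\bo}\) is a lattice \(L\supset\Lambda\) of the same rank. Its \textbf{index} \([L:\Lambda]\) is the product of the monic elementary divisors of \(L/\Lambda\). It has a basis \(\beta\bo\) with \(\det\beta=[L:\Lambda]^{-1}\), and for any \(\SL(r,A)\)-invariant function \(f\) we put \(f(L)=f(\beta\bo)\).

\subsection{Expansions}\label{ss.exp}
Let \(e^\Lambda\) be the exponential function and \(\phi^\Lambda\) the Drinfeld module of a lattice \(\Lambda\). Write \(\bo=(z,\bo')\), \(\Lambda'=\Lambda_{\bo'}\) and \(t=1/e^{\Lambda'}(z)\); for \(r=1\) this means \(t=1/z\). A homogeneous holomorphic function \(f\) on \(\Psi^r\) that is \(\Lambda'\)-periodic in \(z\) is determined by its Laurent expansion \(\sum a_j(f)\,t^j\), whose coefficients are holomorphic on \(\Psi^{r-1}\). The expansion is valid for small \(|t|\), in a range independent of \(f\). By Cauchy's estimates, \(a_j\) commutes with sums that converge uniformly on affinoids.

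Modular forms have \(a_j=0\) for \(j<0\), and those with \(a_0=0\) form the space \(S_{k,\ell}\) of \textbf{cusp forms}. We note:
\begin{equation}\label{E.const}
	\text{a modular form \(f\) of positive weight with \(f=a_0(f)\) is zero.}
\end{equation}
Indeed, \(f\) is independent of \(\omega_1\), hence of each \(\omega_i\), as \(\Gamma\) contains the permutation matrices.

For a discrete \(\FF\)-subspace \(L\) of \(\Ci\) and \(n\ge1\), put
\[
	s_n^L(z)=\sum_{\lambda\in L}(z-\lambda)^{-n}=G_{n,L}(t_L),\qquad t_L=1/e^L(z).
\]
The \textbf{Goss polynomial} \(G_{n,L}(X)\) equals \(X^n\) for \(n\le q\) and is divisible by \(X^2\) for \(n\ge2\). If \(L\) is finite, it has order at least \(n/|L|\) at \(X=0\). If \(L\) is a super-lattice of \(\Lambda'\), then \(t_L\) is a power series in \(t\) of order \(|L/\Lambda'|\).

\subsection{The basic forms}\label{ss.basic}
Write \(\phi^\Lambda_T(X)=TX+\sum g_jX^{q^j}\) and \(\Delta=g_r\). The forms of type \(0\) make up the polynomial ring \(\MM_0=\Ci[g_1,\dots,g_r]\). The form \(h\) has weight \(w_r\) and type \(1\), and \(h^{q-1}=(-1)^{r-1}\Delta\). Forms of non-zero type are cuspidal, and for \(1\le b\le q-1\) the cusp forms of type \(b\) are the elements of \(h^b\MM_0\). In particular \(S_{bw_r,b}=\Ci h^b\). For \(r\ge2\) the expansions begin
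\begin{equation}\label{E.first}
\begin{gathered}
	h=h'^{\,q}\,t+\cdots,\qquad g_1=g_1'-(T^q-T)\,t^{q-1}+\cdots,\\
	g_j=g_j'-g_{j-1}'^{\,q}\,t^{q-1}+\cdots\quad(2\le j\le r),
\end{gathered}
\end{equation}
where \(g_r'=0\); see \cite{Gek25} 2.6, 2.7 and \cite{Gek26} Theorem 3.1. Hence \(a_0\colon\MM_0\to\MM_0'\) is surjective. For \(q-1\mid n\), the Eisenstein series \(E_n=\sum_{0\neq\lambda\in\Lambda}\lambda^{-n}\) has the expansion
\begin{equation}\label{E.eis}
	E_n=E_n'-\sum_{a\text{ monic}}s_n^{\Lambda'}(az).
\end{equation}

\subsection{Hecke operators}
Let \(T_{\pp,i}(\Lambda)\) be the set of super-lattices \(\widetilde\Lambda\) with \(\widetilde\Lambda/\Lambda\cong(A/\pp)^i\), and \(T_{\pp,i}f=\sum f(\widetilde\Lambda)\) the sum over this set. These operators commute and preserve \(M_{k,\ell}\) and \(S_{k,\ell}\), where \(T_{\pp,0}=1\) and \(T_{\pp,r}=\pi^k\). Sorting the \(\widetilde\Lambda\) by \(L=\widetilde\Lambda\cap K\Lambda'\) gives
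\begin{equation}\label{E.hecke}
	T_{\pp,i}f=\sum_{L\in T_{\pp,i}(\Lambda')}f(z,L)+\sum_{L\in T_{\pp,i-1}(\Lambda')}\ \sum_{v\in\pi^{-1}\Lambda'/L}f(z/\pi+v,L)
\end{equation}
for \(1\le i\le r\). This becomes an identity of \(t\)-expansions by means of
\begin{equation}\label{E.trace}
	\sum_{v\in a^{-1}\Lambda'/L}e^L(z/a+v)^{-j}=G_{j,H}(at),\qquad H=e^L(a^{-1}\Lambda'),
\end{equation}
which holds for \(j\ge1\) and \(\Lambda'\subset L\subset a^{-1}\Lambda'\) (\cite{Gek25} 4.7--4.9). In particular,
\begin{equation}\label{E.a0}
	a_0(T_{\pp,i}f)=T_{\pp,i}\,a_0(f)\qquad(i<r).
\end{equation}

\subsection{Hyperderivatives}\label{ss.hyper}
Define \(D_{\mathbf j}\) by \(f(\bo+\boldsymbol\varepsilon)=\sum_{\mathbf j}D_{\mathbf j}f(\bo)\boldsymbol\varepsilon^{\mathbf j}\), and let \(D_j=D_{(j,0,\dots,0)}\) be the hyperderivative in \(z\). Then \(D_iD_j=\binom{i+j}{i}D_{i+j}\), and series that converge uniformly on affinoids may be differentiated termwise. Let \(Q\) be a power of \(p\). If all entries of \(\mathbf j\) are less than \(Q\), then \(D_{\mathbf j}\) commutes with multiplication by \(Q\)-th powers. As the coordinates form a \(p\)-basis, a holomorphic function has a holomorphic \(Q\)-th root if it is killed by the hyperderivatives of orders \(1,p,\dots,Q/p\) in each variable. A holomorphic \(Q\)-th root of a modular form is a modular form.

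\section{Eigenforms with power eigenvalues}\label{S.power}

\subsection{}
A sequence \(\bn=(n_1,\dots,n_s)\) of integers is \textbf{admissible} if
\begin{enumerate}[label=(\alph*)]
	\item \(0<n_1<\dots<n_s\) and \(n_1\equiv\dots\equiv n_s\pmod{q-1}\);
	\item for \(i<s\), the number \(n_{i+1}-1\) has the digit \(p-1\) at each place where \(n_i-1\) has a non-zero digit.
\end{enumerate}
Condition (b) holds in particular under Petrov's condition
\begin{equation}\label{E.petrov}
	n_i\le p^{v_p(n_{i+1})}\qquad(1\le i<s).
\end{equation}

\begin{Theorem}\label{T.power}
Let \(\bn\) be admissible of length \(s\le r\), with sum \(k\). If \(s<r\), assume that \(q-1\mid n_1\), and put \(n_i=0\) for \(i>s\). Then there is a modular form \(0\ne f\in M_{k,n_1}\) of rank \(r\), cuspidal if \(s=r\), such that
\[
	T_{\pp,i}f=\pi^{n_1+\dots+n_i}f\qquad\text{for all primes \(\pp=(\pi)\) and \(1\le i\le r\).}
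\]
\end{Theorem}

We will find a Hecke-stable space of Poincar\'e series and a non-zero linear form on it with these eigenvalues.

\subsection{Poincar\'e series}\label{ss.poinc}
Let \(n_1,\dots,n_r\) be any positive integers congruent to \(\ell\) modulo \(q-1\), with sum \(k\). Put \(R_{\bn}(\mathbf x)=\prod x_i^{-n_i}\), and for \(\beta\in\GL(r,K)\)
\[
	P_{\bn,\beta}(\bo)=\sum_{\gamma\in\Gamma}(\det\gamma)^{\ell}R_{\bn}(\beta\gamma\bo),\qquad P_{\bn}=P_{\bn,1}.
\]
Let \(a\in A\) be a denominator of \(\beta\). The rows \(\mathbf v\) of \(\beta\gamma\) are non-zero elements of \(a^{-1}A^r\), and on an affinoid we have \(|\mathbf v\bo|\ge \mathrm{const}\cdot\max|v_i|\). So the series converges uniformly on affinoids. On \(\mathbf F\) we have \(|\mathbf v\bo|=\max|v_i\omega_i|\), and some row has \(v_1\ne0\). Thus \(|P_{\bn,\beta}(\bo)|\le|a|^k/|\omega_1|\) on \(\mathbf F\), which shows that \(P_{\bn,\beta}\in S_{k,\ell}\).

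Let \(\mathcal D\) be the double \(\Gamma\)-coset of \(\diag(\pi^{-1},\dots,\pi^{-1},1,\dots,1)\), with \(i\) entries \(\pi^{-1}\). Splitting \(\mathcal D\) into cosets on either side, we get
\begin{equation}\label{E.heckeP}
	T_{\pp,i}P_{\bn,\beta}=\sum_{\delta\in\mathcal D}(\pi^i\det\delta)^{\ell}R_{\bn}(\beta\delta\bo)=\sum_{\delta\in\mathcal D/\Gamma}P_{\bn,\beta\delta},
\end{equation}
where the representatives in the last sum have determinant \(\pi^{-i}\).

Let \(B\subset\GL(r,K)\) be the group of upper triangular matrices, and \(N\) the group of unipotent elements of \(B\cap\Gamma\). If a homogeneous holomorphic function \(\eta\) is \(N\)-invariant, then \(a_1(\eta)\) is \(N'\)-invariant. So we may apply \(a_1\) a total of \(r\) times, and obtain a number \(\res(\eta)\).

\begin{Lemma}\label{L.res}
Let \(\alpha\in\GL(r,K)\).
\begin{enumerate}[label=\(\mathrm{(\roman*)}\)]
	\item Let \(R(\bo)=R_{\boldsymbol\nu}(\alpha\bo)\) with all \(\nu_i\ge1\). Then
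	\[
		a_1\Big(\sum_{\lambda\in\Lambda'}R(z+\lambda,\bo')\Big)=\lim_{z\to\infty}zR(z,\bo').
	\]
	This vanishes if the first column of \(\alpha\) has more than one non-zero entry.
	\item The number \(\res\sum_{u\in N}R_{(1,\dots,1)}(\alpha u\bo)\) equals \((\det b)^{-1}\) if \(\alpha=\tau b\) with a permutation matrix \(\tau\) and \(b\in B\), and vanishes otherwise.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Fix \(\bo'\) and decompose \(R\) into partial fractions \((z-x)^{-j}\). The sum of the translates of such a fraction is \(G_{j,\Lambda'}\big(t/(1-e^{\Lambda'}(x)t)\big)\). Its linear coefficient is \(1\) for \(j=1\) and \(0\) for \(j>1\). So the left hand side is the sum of the residues of \(R\), which is the stated limit.

(ii) The vectors \(u\bo\) are the \((z+\lambda,u'\bo')\) with \(\lambda\in\Lambda'\) and \(u'\in N'\). By (i), the coefficient \(a_1\) of our sum vanishes unless the first column of \(\alpha\) has just one non-zero entry \(\alpha_{j,1}\). In that case it is \(\alpha_{j,1}^{-1}\) times the analogous sum for the matrix obtained by deleting row \(j\) and column \(1\). Now use induction.
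\end{proof}

The digit condition enters through the next lemma.

\begin{Lemma}\label{L.digit}
Let \(\bn\) be admissible of length \(r\), let \(Q\ge n_r\) be a power of \(p\), and put \(m_i=Q-n_i\). For \(\alpha\in\GL(r,K)\), let \(c(\alpha)\) be the coefficient of \(\mathbf x^{\bfm}\) in the polynomial \((\alpha\mathbf x)^{\bfm}=\prod(\alpha\mathbf x)_i^{m_i}\). Then
\[
	c(\alpha b)=c(\alpha)\prod b_{i,i}^{m_i}\qquad(b\in B),
\]
and \(c(\tau)=0\) for each permutation matrix \(\tau\ne1\).
\end{Lemma}

\begin{proof}
The last assertion holds because the \(m_i\) are distinct, and the first is clear for diagonal \(b\). It remains to treat the substitutions \(x_i\mapsto x_i+yx_{i+1}\) with \(y\in K\).

Write \(\bfm=\sum p^s\bfm_s\), where \(\bfm_s=(m_{1,s},\dots,m_{r,s})\) is the vector of digits at the place \(s\). If \(\Theta_s\) is homogeneous of degree \(|\bfm_s|=\sum_i m_{i,s}\), the coefficient of \(\mathbf x^{\bfm}\) in \(\prod\Theta_s^{p^s}\) is the product of the \(p^s\)-th powers of the coefficients of \(\mathbf x^{\bfm_s}\) in \(\Theta_s\). For suppose \(\sum p^s\mathbf j_s=\bfm\) with \(|\mathbf j_s|=|\bfm_s|\). Then \(\mathbf j_0\equiv\bfm_0\pmod p\), so \(\mathbf j_0\ge\bfm_0\) in each entry, so \(\mathbf j_0=\bfm_0\); and similarly for \(s=1,2,\dots\)

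It therefore suffices to see that our substitution does not change the coefficient of \(\mathbf x^{\bfm_s}\) in a polynomial. The change is a linear combination of the numbers \(\binom{m_{i,s}+j}{j}\) with \(1\le j\le m_{i+1,s}\). Now \(m_i=(Q-1)-(n_i-1)\), so condition (b) says that \(m_{i+1,s}>0\) implies \(m_{i,s}=p-1\). Hence all these binomial coefficients vanish modulo \(p\).
\end{proof}

\subsection{Proof of Theorem \ref{T.power}}
\begin{enumerate}[wide,label=(\roman*)]
\item Let \(s=r\), and let \(\mathcal W\subset S_{k,\ell}\) be the span of the \(P_{\bn,\beta}\) with \(\beta\in B\). With the notation of Lemma \ref{L.digit} we have \(R_{\bn}(\mathbf x)=\mathbf x^{\bfm}R_{(1,\dots,1)}(\mathbf x)^Q\), and so
\[
	D_{\bfm}P_{\bn,\beta}=\Big(\sum_{\gamma\in\Gamma/N}\big((\det\gamma)^\ell c(\beta\gamma)\big)^{1/Q}\sum_{u\in N}R_{(1,\dots,1)}(\beta\gamma u\bo)\Big)^Q.
\]
The series in the bracket converges uniformly on affinoids, since its termwise \(Q\)-th power does. Thus for each \(f\in\mathcal W\) we have \(D_{\bfm}f=\eta^Q\) with a unique \(N\)-invariant holomorphic \(\eta\), and \(\chi(f)=\res(\eta)^Q\) is a linear form on \(\mathcal W\).

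\item By the two lemmas, only those \(\gamma\) with \(\beta\gamma\in B\) contribute to \(\chi(P_{\bn,\beta})\). Modulo \(N\) these are the \((q-1)^r\) diagonal matrices in \(\Gamma\). Each of them contributes \((\det\gamma)^\ell\prod(\beta_{j,j}\gamma_{j,j})^{m_j-Q}=\prod\beta_{j,j}^{-n_j}\). Hence
\begin{equation}\label{E.chi}
	\chi(P_{\bn,\beta})=(-1)^r\prod_j\beta_{j,j}^{-n_j}.
\end{equation}
In particular \(\chi\ne0\) and \(P_{\bn}\ne0\).

\item The cosets \(\delta\Gamma\) in \eqref{E.heckeP} correspond to the \(i\)-dimensional subspaces \(\delta A^r/A^r\) of \(\pi^{-1}A^r/A^r\). We may take \(\delta\in B\) with diagonal entries \(\pi^{-1}\) at the places \(j\in I\) and \(1\) elsewhere, where \(I\) is the set of jumps of the subspace along the standard flag. Hence \(\mathcal W\) is Hecke-stable. The subspaces with given \(I\) form a Schubert cell. This is a point for \(I=\{1,\dots,i\}\), and has cardinality divisible by \(p\) otherwise. So \eqref{E.chi} gives
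\[
	\chi\circ T_{\pp,i}=\pi^{n_1+\dots+n_i}\chi .
\]
For commuting operators on a finite-dimensional space, a system of eigenvalues that occurs in a quotient also occurs on an eigenvector of the space itself. This settles the case \(s=r\).

\item If \(s<r\), the iterated constant term maps \(M_{k,0}\) onto the corresponding space of rank \(s\). By \eqref{E.a0} it carries \(T_{\pp,i}\) to \(T_{\pp,i}\) for \(i\le s\), and to \(\pi^k\) for \(i\ge s\). We conclude by the same principle. \qed
\end{enumerate}

\begin{Example}
For \(r\ge2\) the sequence of length \(r\)
\[
	\big((q-1)^2,\ q^2-1,\ (q-1)q^2,\ \dots,\ (q-1)q^{r-1}\big)
\]
is admissible, as \(n_1-1=(q-2)q\) and \(n_2-1=(q-1)q+(q-2)\). It violates \eqref{E.petrov} if \(q>2\). The space of cusp forms in question is spanned by \(\Delta g_1^{q-1}\). So this eigenform of \cite{Gek25} Proposition 5.6 has the eigenvalue \(\pi^{(q-1)^2}\) under \(T_{\pp,1}\), and \(\pi^{q^i-1+(q-1)^2}\) under \(T_{\pp,i}\) for \(i\ge2\). The case \(r=2\), \(q=3\) is a theorem of \cite{dV}.
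\end{Example}

\begin{Problem}\label{P.converse}
Suppose that a non-zero cusp form has the eigenvalues \(\pi^{n_1+\dots+n_i}\) for all \(\pp\) and \(i\). Must \((n_1,\dots,n_r)\) be admissible? For \(r=p=2\), the admissible pairs give precisely the eigenvalues of odd algebraic multiplicity, by \cite{dV}.
\end{Problem}

\section{Hecke operators and \(A\)-expansions}\label{S.expansions}

From now on \(r\ge2\). In this section and the next, \(n\ge1\) is an integer, \(Q\) is the least power of \(p\) with \(Q\ge n\), and \(m=Q-n\).

\subsection{}
Let \(\RR\) be the ring of formal power series \(\xi=\xi(z,\Lambda')=\sum a_j(\xi)t^j\) whose coefficients are arbitrary \(\SL(r-1,A)\)-invariant functions on \(\Psi^{r-1}\). We view modular forms as elements of \(\RR\). For a coefficient function \(F\), put
\begin{equation}\label{E.series}
	\mathcal A_n(F)=\sum_{L\supset\Lambda'}[L:\Lambda']^{-n}F(L)\,s_n^L(z)\ \in\ t\RR,
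\end{equation}
the sum being over all super-lattices of \(\Lambda'\). It converges \(t\)-adically. We call an identity \(f=a_0(f)+\mathcal A_n(F)\) an \textbf{\(A\)-expansion of exponent} \(n\). If \(r=2\), \(\Lambda'=A\) and \(F=\omega_2^{n-k}\), then \(L=a^{-1}A\) with \(a\) monic, and \eqref{E.series} is Petrov's series \(\sum a^{k-n}s_n^A(az)\).

\subsection{}
For monic \(a\) and monic primes \(\pi\), define
\[
	U_a\xi=\sum_{v\in a^{-1}\Lambda'/\Lambda'}\xi(z/a+v,\Lambda'),\qquad V_\pi\xi=\sum_{L\in T_{\pp,1}(\Lambda')}\xi(z,L).
\]
By \ref{ss.exp} and \eqref{E.trace}, these are \(t\)-adically continuous operators on \(\RR\), which preserve both the constant series and \(t\RR\). The same holds for the \(D_j\), as \(t(z+\varepsilon)=t/(1+e^{\Lambda'}(\varepsilon)t)\). By \eqref{E.hecke}, \(T_{\pp,1}=U_\pi+V_\pi\). For primes \(\rho\ne\pi\) we have
\begin{equation}\label{E.rel}
\begin{gathered}
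	U_aU_b=U_{ab},\quad V_\pi V_\rho=V_\rho V_\pi,\quad U_\pi V_\rho=V_\rho U_\pi,\quad U_\pi V_\pi=0,\\
	D_jV_\pi=V_\pi D_j,\quad U_aD_j=a^jD_jU_a .
\end{gathered}
\end{equation}
By continuity it suffices to check this on monomials in \(t\), which are actual functions of \(z\). The third relation holds since \(\pi^{-1}\Lambda'/\Lambda'\cong\pi^{-1}L/L\) if \(L\) has index \(\rho\). The fourth holds since \(\xi(z/\pi+v,L)\) depends only on \(v\) modulo \(L\), and \(p\) divides \(|L/\Lambda'|\). The others are immediate.

The operator \(V_\pi\) multiplies the order of a series by at least \(|\pi|\). Hence
\[
	\mathcal V=\prod_\pi(1-\pi^{-n}V_\pi)^{-1}
\]
is an automorphism of \(t\RR\), and so is the product \(\mathcal V^{(\pi)}\) with the factor at \(\pi\) omitted. The simple submodules of a non-zero finite \(\pi\)-primary \(A\)-module are the points of a projective space, so their number is \(1\) modulo \(p\). By induction the same is true of the number of composition series. Therefore
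\begin{equation}\label{E.V}
	\mathcal V\xi=\sum_{L\supset\Lambda'}[L:\Lambda']^{-n}\xi(z,L),\qquad\text{and so}\quad \mathcal A_n(F)=\mathcal V(Fs_n^{\Lambda'}).
\end{equation}
From \eqref{E.rel} we get \(U_\pi\mathcal V=\mathcal V^{(\pi)}U_\pi\), while \((V_\pi-\pi^n)\mathcal V=-\pi^n\mathcal V^{(\pi)}\). Thus
\begin{equation}\label{E.inter}
	(U_\pi+V_\pi-\pi^n)\,\mathcal V=\mathcal V^{(\pi)}(U_\pi-\pi^n).
\end{equation}
This reduces the eigenvalue problem for the \(T_{\pp,1}\) to that for the \(U_a\).

\begin{Lemma}\label{L.unique}
Let \(\eta\in t\RR\) and \(0\le\delta\in\mathbb Z[1/p]\) be such that \(U_a\eta=a^{1-\delta}\eta\) for all monic \(a\). Then \(\eta=a_1(\eta)t\), and \(\eta=0\) if \(\delta>0\).
\end{Lemma}

\begin{proof}
Fix \(\bo'\) and let \(\phi=\phi^{\Lambda'}\). The operator \(U_a\) replaces \(1/t\) with the roots \(Y\) of \(\phi_a(Y)=1/t\) and sums over them. It thus extends to Laurent series, and maps polynomials in \(1/t\) to such. With \eqref{E.trace} we get \(a_1(U_a\xi)=a\cdot a_1(\xi)\) for each Laurent series \(\xi\). Take \(\xi=\phi_a(1/t)^j\eta\), for which \(U_a\xi=t^{-j}U_a\eta\). We obtain
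\begin{equation}\label{E.moment}
	a_1\big(\phi_a(1/t)^j\eta\big)=a^{-\delta}a_{j+1}(\eta)\qquad(a\text{ monic},\ j\ge0).
\end{equation}
For \(j=0\) this shows that \(a_1(\eta)=0\) if \(\delta>0\). Let \(j\ge1\), and put \(a_S=\sum_{i\in S}T^i\) for \(S\subset\{0,\dots,j\}\). As \(a\mapsto\phi_a(1/t)\) is additive, and a \((j+1)\)-fold difference kills polynomials of degree \(j\), we have
\[
	\sum_{S}(-1)^{|S|}\phi_{a_S}(1/t)^j=0 .
\]
The empty set contributes \(0\), and all the other \(a_S\) are monic. So \eqref{E.moment} yields \(a_{j+1}(\eta)\sum_{S\ne\emptyset}(-1)^{|S|}a_S^{-\delta}=0\). The last sum equals \(-1\) if \(\delta=0\), and is dominated by the term \(S=\{0\}\) if \(\delta>0\). Hence \(a_{j+1}(\eta)=0\).
\end{proof}

\subsection{}\label{ss.W}
Suppose that \(\xi\in\RR\), \(0\le j<Q\), and \(D_i\xi=0\) for \(j<i<Q\). Then \(D_j\xi\) \emph{is a \(Q\)-th power in \(\RR\)}. Indeed, \(D_iD_j\xi=\binom{i+j}{i}D_{i+j}\xi\) vanishes for \(0<i<Q\), the binomial coefficient being zero if \(i+j\ge Q\). Further, \(D_1=-t^2\,d/dt\) kills only the \(p\)-th powers, and \(D_{pi}(\eta^p)=(D_i\eta)^p\).

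We now define
\[
	W_n=\{\xi\in\RR\mid D_j\xi=0\text{ for }m<j<Q\},\qquad\theta(\xi)=a_Q(D_m\xi).
\]
Thus for \(\xi\in W_n\) we have \(D_m\xi=\eta^Q\) and \(\theta(\xi)=a_1(\eta)^Q\). The space \(W_n\) is closed, and stable under the \(V_\pi\) and under multiplication by \(Q\)-th powers. On it, \(\theta\circ V_\pi=0\). Writing \((z-\lambda)^{-n}=(z-\lambda)^m(z-\lambda)^{-Q}\), we see that \(D_js_n^L=0\) for \(m<j<Q\) and \(D_ms_n^L=t_L^Q\). Hence
\begin{equation}\label{E.theta}
	\mathcal A_n(F)\in W_n\quad\text{and}\quad\theta(\mathcal A_n(F))=\theta(Fs_n^{\Lambda'})=F.
\end{equation}

\begin{Lemma}\label{L.theta}
Let \(f\in W_n\) be a modular form and \(1\le i\le r\). Then \(T_{\pp,i}f\in W_n\) and \(\theta(T_{\pp,i}f)=\pi^n\,T_{\pp,i-1}\theta(f)\).
\end{Lemma}

\begin{proof}
The first assertion is clear from \eqref{E.hecke}. With \(D_mf=\eta^Q\), the same formula gives
\[
	D_mT_{\pp,i}f=\sum_{L\in T_{\pp,i}(\Lambda')}\eta(z,L)^Q+\pi^{-m}\sum_{L\in T_{\pp,i-1}(\Lambda')}\Big(\sum_v\eta(z/\pi+v,L)\Big)^Q.
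\]
The series \(\eta(z,L)\) in the first sum have no linear term. By \eqref{E.trace}, the sum over \(v\) has the linear term \(a_1(\eta)(L)\,\pi t\). As \(Q-m=n\), the claim follows.
\end{proof}

\begin{Proposition}\label{P.char}
A modular form \(f\) of positive weight has an \(A\)-expansion of exponent \(n\) if and only if \(f\in W_n\) and \(T_{\pp,1}f=\pi^nf\) for all \(\pp\). The expansion then is \(f=a_0(f)+\mathcal A_n(\theta(f))\).
\end{Proposition}

\begin{proof}
Note that \(U_as_n^{\Lambda'}=a^ns_n^{\Lambda'}\). Suppose that \(f\) has an \(A\)-expansion. Then \(f\in W_n\) by \eqref{E.theta}. By \eqref{E.V} and \eqref{E.inter}, the form \((T_{\pp,1}-\pi^n)f\) has a constant \(t\)-expansion, so it vanishes by \eqref{E.const}.

Conversely, let \(f\) satisfy the two conditions, and put
\[
	\xi=\mathcal V^{-1}(f-a_0(f))-\theta(f)s_n^{\Lambda'} .
\]
Then \(\xi\in W_n\cap t\RR\) and \(\theta(\xi)=0\), and \(U_a\xi=a^n\xi\) for all monic \(a\) by \eqref{E.inter}. We must show that \(\xi=0\). If not, let \(j\le m\) be maximal with \(D_j\xi\ne0\). By \ref{ss.W}, \(D_j\xi=\eta^Q\) with \(\eta\in t\RR\). As \(U_a\) commutes with taking \(Q\)-th powers, \eqref{E.rel} gives \(U_a\eta=a^{(n+j)/Q}\eta\). Lemma \ref{L.unique} with \(\delta=(m-j)/Q\) shows that \(j=m\) and \(\eta=a_1(\eta)t\). But \(a_1(\eta)^Q=\theta(\xi)=0\), a contradiction.
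\end{proof}

\begin{Proposition}\label{P.project}
Let \(k>0\) and \(f_1\in M_{k,\ell}\cap W_n\). There is an \(f\in M_{k,\ell}\), cuspidal if \(f_1\) is, with \(f=a_0(f)+\mathcal A_n(\theta(f_1))\).
\end{Proposition}

\begin{proof}
Let \(W\) be \(M_{k,\ell}\cap W_n\), or \(S_{k,\ell}\cap W_n\) in the cuspidal case. By Lemma \ref{L.theta}, the commuting operators \(Z_\pi=T_{\pp,1}-\pi^n\) act on \(W\), and \(\theta\circ Z_\pi=0\). Decompose \(W\) into joint generalized eigenspaces, and let \(W^0\) be the one on which all \(Z_\pi\) are nilpotent. On each of the others some \(Z_\pi\) is invertible, so \(\theta\) vanishes there. The component \(f\) of \(f_1\) in \(W^0\) therefore has \(\theta(f)=\theta(f_1)\).

If the stable subspace \(W^0\cap\ker\theta\) were non-zero, it would contain a non-zero form killed by all the \(Z_\pi\). This contradicts Proposition \ref{P.char} and \eqref{E.const}. As \(Z_\pi f\) lies in that subspace, \(Z_\pi f=0\) for all \(\pi\), and Proposition \ref{P.char} applies to \(f\).
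\end{proof}

\section{The lift from rank \(r-1\) to rank \(r\)}\label{S.lift}

\begin{Theorem}\label{T.lift}
Let \(F\ne0\) be a modular form of rank \(r-1\), of weight \(k'\) and type \(\ell\). There is a modular form \(f\) of rank \(r\) with
\begin{equation}\label{E.lift}
	f=a_0(f)+\sum_{L\supset\Lambda'}[L:\Lambda']^{-n}F(L)\,G_{n,L}(t_L)
\end{equation}
if and only if the following hold, where \(Q\) is the least power of \(p\) with \(Q\ge n\):
\begin{enumerate}[label=\(\mathrm{(\alph*)}\)]
	\item \(\ell\equiv n\pmod{q-1}\);
	\item \(F=\Phi^Q\) for a modular form \(\Phi\);
	\item if \(n=Q\), then \(a_1(\Phi)=0\).
\end{enumerate}
The form \(f=\Lift_n(F)\) is unique, has weight \(k'+n\) and type \(\ell\), and is cuspidal if \(F\) is. The series \eqref{E.lift} converges to \(f\) at every point of \(\Psi^r\). With \(\Lift_n(0)=0\), we have
\begin{equation}\label{E.equiv}
	T_{\pp,i}\Lift_n(F)=\pi^n\Lift_n(T_{\pp,i-1}F)\qquad(1\le i\le r).
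\end{equation}
\end{Theorem}

Condition (c) is explained by the following lemma.

\begin{Lemma}\label{L.a1}
The coefficients \(a_1(\eta)\) of the modular forms \(\eta\) of rank \(r\) and type \(1\) are precisely the modular forms \(\Phi\) of rank \(r-1\) and type \(1\) with \(a_1(\Phi)=0\). If \(\Phi\) is cuspidal, \(\eta\) may be chosen cuspidal.
\end{Lemma}

\begin{proof}
By \ref{ss.basic}, \(a_1(h\MM_0)=h'^{\,q}\MM_0'\), and this is the space of cusp forms \(\Phi\) of type \(1\) with \(a_1(\Phi)=0\). If \(q>2\), all forms of type \(1\) are cuspidal, and we are done.

Let \(q=2\), and let \(\partial\) be the derivation of \(\MM_0'\) with \(\partial g_1'=T^2+T\) and \(\partial g_j'=g_{j-1}'^{\,2}\) for \(j\ge2\). Then \(\partial^2=0\). By \eqref{E.first}, \(a_1(\MM_0)=\partial\MM_0'+\Delta'^2\MM_0'\). The same formulas in rank \(r-1\) show that \(a_1(\Phi)=0\) if and only if \(\Delta'\mid\partial\Phi\); for \(r-1=1\) this is obvious. All elements of \(a_1(\MM_0)\) have this property. Conversely, let \(\partial\Phi=\Delta'\Theta\). Applying \(\partial\) gives \(\Delta'\mid\Theta\,\partial\Delta'\), so \(\Delta'\mid\Theta\). Hence \((T^2+T)\Phi=\partial(g_1'\Phi)+g_1'\partial\Phi\) lies in \(a_1(\MM_0)\).
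\end{proof}

\subsection{Proof of Theorem \ref{T.lift}}
\begin{enumerate}[wide,label=(\roman*)]
\item \emph{Necessity.} Let \(f\) satisfy \eqref{E.lift}. Then \(f\in W_n\) and \(F=\theta(f)\), so \(f\) has weight \(k'+n\) and type \(\ell\). It is unique by \eqref{E.const}. Replacing \(z\) with \(cz\), \(c\in\FF^*\), multiplies \(f\) by \(c^{-\ell}\) and \(s_n^L\) by \(c^{-n}\). This gives (a).

Let \(m<j<Q\). The hyperderivative of order \(j\) of \(f\) in the direction \(\mathbf v\) is \(\sum_{|\mathbf j|=j}\mathbf v^{\mathbf j}D_{\mathbf j}f\). It vanishes identically for \(\mathbf v=(1,0,\dots,0)\), hence by modularity for all \(\mathbf v=(1,v_2,\dots,v_r)\in A^r\). Therefore \(D_{\mathbf j}f=0\) whenever \(m<|\mathbf j|<Q\). It follows that \(D_mf\) is killed by the hyperderivatives of orders \(1,\dots,n-1\) in each variable. As \(n>Q/p\), \ref{ss.hyper} gives \(D_mf=\eta^Q\) with \(\eta\) holomorphic, and necessarily homogeneous and periodic. So \(F\) has the holomorphic \(Q\)-th root \(\Phi=a_1(\eta)\), which proves (b). If \(n=Q\), then \(f=\eta^Q\) and \(\eta\) is modular of type \(1\). Thus (c) follows from Lemma \ref{L.a1}.

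\item \emph{Sufficiency.} By Proposition \ref{P.project} it is enough to find a modular form \(f_1\in W_n\) with \(\theta(f_1)=\Phi^Q\), cuspidal if \(\Phi\) is. If \(n=Q\), take \(f_1=\eta^Q\) with \(\eta\) from Lemma \ref{L.a1}. So let \(m>0\).

If \(\Phi\) is not cuspidal, it has type \(0\). Then \(q-1\mid n\) and \(\Phi=a_0(M)\) for a form \(M\in\MM_0\). By \eqref{E.eis}, \(E_n\in W_n\) and \(D_mE_n=-t^Q+\cdots\). So \(f_1=-E_nM^Q\) will do.

If \(\Phi\) is cuspidal, write \(\Phi=h'^{\,b}a_0(M)\) with \(M\in\MM_0\) and \(1\le b\le q-1\); then \(bQ\equiv n\pmod{q-1}\). Put \(\mathbf b=(b,bq,\dots,bq^{r-2})\), and consider the cusp form
\[
	P=P_{(n,Q\mathbf b)}=\sum_{\gamma\in\Gamma}(\det\gamma)^n(\gamma\bo)_1^m\,R_{(1,\mathbf b)}(\gamma\bo)^Q .
\]
It lies in \(W_n\), and \(D_mP=\sum(\det\gamma)^n\gamma_{1,1}^mR_{(1,\mathbf b)}(\gamma\bo)^Q\). Apply Lemma \ref{L.res}(i) to the \(Q\)-th root of this series. As \(m>0\), only those \(\gamma\) contribute to \(\theta(P)\) for which \(\gamma_{1,1}\) is the sole non-zero entry of the first column. Modulo the translations of \(z\) these are the \(\diag(c,\gamma')\) with \(c\in\FF^*\) and \(\gamma'\in\Gamma'\), and the contribution is \(\big((\det\gamma')^bR_{\mathbf b}(\gamma'\bo')\big)^Q\). Hence \(\theta(P)=-P_{\mathbf b}^Q\). Now \(\mathbf b\) is admissible, so \(P_{\mathbf b}\neq0\) by \eqref{E.chi}, and \(P_{\mathbf b}\) is a multiple of \(h'^{\,b}\) by \ref{ss.basic}. We take for \(f_1\) a suitable multiple of \(PM^Q\).

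\item \emph{Equivariance.} The form \(T_{\pp,i}f\) again satisfies the two conditions of Proposition \ref{P.char}, since the Hecke operators commute. So \eqref{E.equiv} follows from Lemma \ref{L.theta}.

\item \emph{Convergence.} Fix \(\bo'\) and \(\rho>0\), and let \(z\) have distance at least \(\rho\) from \(K_\infty\Lambda'\). Put \(\nu=|L/\Lambda'|\), which is the absolute value of \([L:\Lambda']\). As \([L:\Lambda']L\subset\Lambda'\), \eqref{E.bound} gives \(|F(L)|\le\mathrm{const}\cdot\nu^{k'}\). As \(K_\infty\Lambda'/\Lambda'\) is compact, \(L\) has at least \(c\nu\) elements of absolute value \(\le\rho/q\), with \(c>0\) independent of \(L\). To estimate \(t_L(z)\) we may assume that \(|z|\) is minimal in the class \(z+L\). Then \(|1-z/\lambda|\ge\max(1,\rho/|\lambda|)\) for \(0\ne\lambda\in L\), and the product for \(e^L\) gives \(|t_L|\le\rho^{-1}q^{1-c\nu}\). Since \(s_n^L=\pm D_{n-1}t_L\), Cauchy's estimate yields \(|s_n^L(z)|\le\rho^{-n}q^{1-c\nu}\). So \eqref{E.lift} converges uniformly in these \(z\). Its sum is holomorphic on the connected space \(\Ci\smallsetminus K_\infty\Lambda'\) and has the same \(t\)-expansion as \(f\), so it equals \(f\). \qed
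\end{enumerate}

Iterating the lift makes Theorem \ref{T.power} explicit under Petrov's condition.

\begin{Corollary}\label{C.iterate}
Let \(\bn\) be admissible of length \(r\) and satisfy \eqref{E.petrov}. Then
\[
	f_{\bn}=\Lift_{n_1}\circ\dots\circ\Lift_{n_{r-1}}(\omega_r^{-n_r})
\]
is defined, and is a non-zero cusp form with \(T_{\pp,i}f_{\bn}=\pi^{n_1+\dots+n_i}f_{\bn}\).
\end{Corollary}

\begin{proof}
Use induction on \(r\), the case \(r=1\) being trivial. Let \(\bn'=(n_2,\dots,n_r)\), and let \(Q\) belong to \(n=n_1\). By \eqref{E.petrov}, \(Q\) divides all entries of \(\bn'\), and \(\bn'/Q\) again satisfies the hypotheses. As \(\mathcal A_{p\nu}(F^p)=\mathcal A_\nu(F)^p\), we have \(f_{\bn'}=\Phi^Q\) with \(\Phi=f_{\bn'/Q}\). If \(n_1=Q\), then \(n_2/Q>1\), so \(\Phi\) has no linear term. Hence Theorem \ref{T.lift} applies to \(f_{\bn'}\).
\end{proof}

\begin{Corollary}\label{C.basic}
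For \(1\le n\le q\) and \(2\le j\le r\), we have on all of \(\Psi^r\)
\[
	h^n=\sum_{L\supset\Lambda'}\frac{h'(L)^{qn}}{[L:\Lambda']^{n}}\,t_L^{\,n},\qquad
	g_j=g_j'-\sum_{L\supset\Lambda'}\frac{g_{j-1}'(L)^{q}}{[L:\Lambda']^{q-1}}\,t_L^{\,q-1},
\]
and \(g_1=\Lift_{q-1}(T-T^q)\). Furthermore, \(T_{\pp,i}h^n=\pi^{nw_i}h^n\), and \emph{(0.1)} holds.
\end{Corollary}

\begin{proof}
For \(n<q\), the form \(f_{(n,nq,\dots,nq^{r-1})}\) spans \(S_{nw_r,n}=\Ci h^n\). So \(h^n\) has the stated eigenvalues and an \(A\)-expansion of exponent \(n\). Its coefficient function is \(a_n(h^n)=h'^{\,qn}\), as \(s_n^L=t_L^n\). The case \(n=q\) is the \(q\)-th power of the case \(n=1\).

For \(1\le j\le r\), the iterated constant term down to rank \(j\) is injective on \(M_{q^j-1,0}\) and maps \(g_j\) to \(\pm h^{q-1}\). With \eqref{E.a0} this gives (0.1). By Proposition \ref{P.char} and \eqref{E.first}, it remains to see that \(g_j\in W_{q-1}\) and \(\theta=a_{q-1}\). This is trivial for \(q=2\). For \(q>2\) we have \(Q=q\) and \(m=1\), so \(\theta=a_q\circ D_1=a_{q-1}\). The series \(E_{q^i-1}=\sum\lambda\cdot\lambda^{-q^i}\) lie in \(W_{q-1}\), and hence so does
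\[
	g_j=(T^{q^j}-T)E_{q^j-1}+\sum_{1\le i<j}E_{q^{j-i}-1}\,g_i^{q^{j-i}}
\]
(for this formula see \cite{Gek25} 1.5).
\end{proof}

\begin{Remark}
For \(r\ge3\) the lattices \(a^{-1}\Lambda'\), which suffice for \eqref{E.eis}, do not suffice here. By \cite{Gek26} Theorem 3.1, \(g_2\) has the term \(g_1't^{q^2-q}\), while \(t(az)^{q-1}\) has order at least \((q-1)q^{r-1}\) for non-constant \(a\).
\end{Remark}

\section{The Hecke action on the powers of \(h\)}\label{S.h}

\begin{Theorem}\label{T.h}
For \(r\ge2\) and \(n\ge1\), the following are equivalent:
\begin{enumerate}[label=\(\mathrm{(\alph*)}\)]
	\item \(h^n\) is an eigenform for all the \(T_{\pp,i}\);
	\item \(h^n\) is an eigenform for the single operator \(T_{(T),1}\);
	\item the pair \((n,qn)\) is admissible.
\end{enumerate}
In this case \(T_{\pp,i}h^n=\pi^{n(q^i-1)/(q-1)}h^n\) for all \(\pp\) and \(i\).
\end{Theorem}

\subsection{}
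Recall that \(q=p^e\). As \(qn-1=q(n-1)+(q-1)\), condition (c) says that along each residue class \(\sigma\) of places modulo \(e\), the digits of \(n-1\) read \(p-1,\dots,p-1,b_\sigma,0,0,\dots\) That is,
\begin{equation}\label{E.n}
	n-1=\sum_{0\le\sigma<e}p^\sigma\big((p-1)w_{s_\sigma}+b_\sigma q^{s_\sigma}\big)
\end{equation}
with some \(s_\sigma\ge0\) and \(0\le b_\sigma<p\). Equivalently,
\begin{equation}\label{E.mu}
	(q-1)n=\sum_{0\le\sigma<e}p^\sigma q^{s_\sigma}(p-1-b_\sigma+b_\sigma q).
\end{equation}

\subsection{}
For an \(\FF\)-subspace \(H\subset\Ci\) with basis \(x_1,\dots,x_s\), let \(\Pi(H)\) be the product of its non-zero elements. Then \(\Pi(H)=(-1)^s\Moore(\mathbf x)^{q-1}\), where \(\Moore(\mathbf x)=\det(x_a^{q^{j-1}})_{a,j}\) is the Moore determinant.

Let \(d=\deg\pp\). The lattices \(\widetilde\Lambda\in T_{\pp,i}(\Lambda)\) correspond to the \(i\)-dimensional \(A/\pp\)-subspaces \(H=e^\Lambda(\widetilde\Lambda)\) of the \(\pp\)-torsion of \(\phi^\Lambda\). Comparing leading coefficients in \(\phi_T^{\widetilde\Lambda}\circ e^H=e^H\circ\phi_T^\Lambda\) gives \(\Delta(\widetilde\Lambda)=\Delta(\Lambda)^{q^{di}}\Pi(H)^{q^r-1}\). So
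\[
	h(\widetilde\Lambda)=\epsilon\,h(\Lambda)^{q^{di}}\Pi(H)^{w_r}\qquad\text{with }\epsilon\in\FF^*.
\]
Here \(\epsilon\) depends on neither \(\bo\) nor \(H\), since \(\Psi^r\) is connected and \(\SL(r,A)\) permutes the \(H\) transitively. Therefore
\begin{equation}\label{E.Sigma}
	T_{\pp,i}h^n=(\epsilon h^{q^{di}})^n\,\Sigma_n,\qquad\Sigma_n=\sum_H\Pi(H)^{nw_r}.
\end{equation}

To evaluate \(\Sigma_n\) we use Fulton's fixed point formula \cite{Ful}. Let \(X\) be a projective variety over a finite field \(\mathbb E\), and \(\mathcal F\) a coherent sheaf on \(X\) with an additive endomorphism \(\varphi\) such that \(\varphi(ay)=a^{|\mathbb E|}\varphi(y)\). The formula states that the sum of the traces of \(\varphi\) on the fibers at the points of \(X(\mathbb E)\) equals the alternating sum of its traces on the \(H^j(X,\mathcal F)\).

\begin{Lemma}\label{L.fulton}
Let \(X\) be the Grassmannian of \(i\)-spaces in \(r\)-space, \(0<i<r\). There is a linear form \(\kappa\), defined over \(\FF_p\), on the homogeneous polynomials of degree \(r(p-1)\) over \(\Ci\) in the Pl\"ucker coordinates, such that
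\[
	\sum_{x\in X(\FF_{p^\nu})}\ \prod_{0\le j<\nu}\Theta_j(x^{(p^j)})=(-1)^{\dim X}\prod_{0\le j<\nu}\kappa(\Theta_j)
\]
for all \(\nu\ge1\) and all such polynomials \(\Theta_j\). Here \(x\) is represented by a Pl\"ucker vector over \(\FF_{p^\nu}\), and \(x^{(p^j)}\) is its coordinatewise power.
\end{Lemma}

\begin{proof}
The canonical sheaf of \(X\) is \(\mathcal F=\mathcal O(-r)\). As \(H^j(X,\mathcal O)=0\) for \(j>0\), its only cohomology is a line in degree \(\dim X\). For \(\Theta\) over \(\FF_p\), let \(\kappa(\Theta)\in\FF_p\) be the scalar by which the endomorphism \(\varphi_\Theta\colon y\mapsto\Theta y^p\) of \(\mathcal F\) acts on an \(\FF_p\)-rational generator of this line, and extend \(\kappa\) linearly. Both sides of the formula are multilinear, so we may assume the \(\Theta_j\) defined over \(\FF_p\). It is then the fixed point formula for \(\varphi_{\Theta_0}\circ\dots\circ\varphi_{\Theta_{\nu-1}}\colon y\mapsto\big(\prod\Theta_j^{p^j}\big)y^{p^\nu}\).
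\end{proof}

\subsection{Proof of Theorem \ref{T.h}}
\begin{enumerate}[wide,label=(\roman*)]
\item Assume (c), and fix \(\bo\), \(\pp\) and \(i<r\); the case \(i=r\) is trivial. By Corollary \ref{C.basic} and \eqref{E.Sigma},
\begin{equation}\label{E.small}
	\Sigma_1\ne0\quad\text{and}\quad\Sigma_j=\Sigma_1^j\quad(1\le j\le q).
\end{equation}
We will show that \(\Sigma_n=\Sigma_1^n\). This means \(T_{\pp,i}h^n=(T_{\pp,i}h)^n\), which gives (a) and the eigenvalues.

\item Identify \(A/\pp\) with \(\mathbb E=\FF_{q^d}\subset\Ci\). A basis of the \(\pp\)-torsion yields an \(\FF\)-linear map \(\iota\colon\mathbb E^r\to\Ci\), and identifies the \(H\) with the points \(x\in X(\mathbb E)\). Like any \(\FF\)-linear map, \(\mathbf c\mapsto\iota(\mathbf c)^{q^j}\) can be written as \(\sum_{0\le\nu<d}l_{j,\nu}(\mathbf c^{(q^\nu)})\) with \(\Ci\)-linear forms \(l_{j,\nu}\). Let \(x=\mathbf c_1\wedge\dots\wedge\mathbf c_i\), and let \(\zeta_1,\dots,\zeta_d\) be a basis of \(\mathbb E\) over \(\FF\). Up to sign, the Moore determinant of the \(\FF\)-basis \(\iota(\zeta_a\mathbf c_b)\) of \(H\) is
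\[
	\det(\zeta_a^{q^\nu})^i\cdot\det\big(l_{j,\nu}(\mathbf c_b^{(q^\nu)})\big)_{j,(\nu,b)}\qquad(0\le j<di).
\]
By Laplace expansion, and after scaling, there is thus a \(d\)-linear form \(\mathcal M(x_0,\dots,x_{d-1})\) in Pl\"ucker vectors such that
\[
	\Pi(H)=\mu(x)^{q-1},\qquad\mu(x)=\mathcal M(x,x^{(q)},\dots,x^{(q^{d-1})}).
\]

\item Let \(\mathcal M^{[\nu]}\) arise from \(\mathcal M\) by raising the coefficients to the power \(q^\nu\) and shifting the variables cyclically by \(\nu\). It represents \(\mu^{q^\nu}\) in the way that \(\mathcal M\) represents \(\mu\). Let \(u=\sum u_\nu Y^\nu\) be a polynomial with non-negative integer coefficients and \(u(1)=r(p-1)\). Then \(\prod(\mathcal M^{[\nu]})^{u_\nu}\) represents \(\mu^{u(q)}\), and is homogeneous of degree \(r(p-1)\) in each \(x_j\). Let \(C(u)\in\Ci\) be its image under \(\kappa^{\otimes d}\). As \(\kappa^{\otimes d}\) is symmetric and defined over \(\FF_p\), we have \(C(Yu)=C(u)^q\).

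Take \(e\) such polynomials \(u^{(0)},\dots,u^{(e-1)}\). The \(p^\sigma\)-th power of \(\mu^{u^{(\sigma)}(q)}\) is a polynomial in the \(x^{(p^\sigma q^j)}\), \(0\le j<d\). As \(\sigma\) varies, each of the \(ed\) Frobenius twists of \(x\) occurs just once. So Lemma \ref{L.fulton} gives
\begin{equation}\label{E.factor}
	\sum_{x\in X(\mathbb E)}\mu(x)^{\sum_\sigma p^\sigma u^{(\sigma)}(q)}=(-1)^{\dim X}\prod_\sigma C(u^{(\sigma)})^{p^\sigma}.
\end{equation}

\item For \(0\le b<p\) put \(C_b=C\big((p-1-b+bY)(1+Y+\dots+Y^{r-1})\big)\), so that \(C_{p-1}=C_0^q\). By \eqref{E.mu} and \eqref{E.factor}, each \(n\) of the shape \eqref{E.n} satisfies
\[
	\Sigma_n=(-1)^{\dim X}\prod_\sigma C_{b_\sigma}^{\,p^\sigma q^{s_\sigma}}.
\]
Apply this to \(1\) and to \(1+b\) in place of \(n\). With \eqref{E.small} we find \(C_0\ne0\) and \(C_b=C_0\Sigma_1^b\); in particular \(C_0^{q-1}=\Sigma_1^{p-1}\). Hence
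\[
	C_b^{\,q^s}=C_0\,\Sigma_1^{(p-1)w_s+bq^s}.
\]
Inserting this and using \eqref{E.n}, we get \(\Sigma_n=\Sigma_1\cdot\Sigma_1^{n-1}\), as wanted.

\item Trivially (a) implies (b). Assume (b), and put \(k=(q-1)n\). Let \(x_1,\dots,x_r\) be a basis of the \(T\)-torsion \(V\) of \(\phi^\Lambda\), so that \(\Delta=T/\Pi(V)\). The \(H\) in \eqref{E.Sigma} are now the lines in \(V\), and (b) becomes
\begin{equation}\label{E.poly}
	\sum_{\mathbf c\in\FF^r}(c_1x_1+\dots+c_rx_r)^{kw_r}=\mathrm{const}\cdot\Moore(\mathbf x)^{k}.
\end{equation}
Every \(r\)-dimensional \(\FF\)-subspace of \(\Ci\) occurs as \(V\), so this is an identity of polynomials. The constant is non-zero, as the left hand side equals \(-1\) for \(V=\FF_{q^r}\).

By Lucas' theorem, the monomials on the left are precisely the \(\prod x_j^{k_j}\) of degree \(kw_r\) in which the \(k_j\) are positive multiples of \(q-1\) that add without carries. The right hand side contains \(x_1^kx_2^{qk}\cdots x_r^{q^{r-1}k}\) and is divisible by \(x_1^k\). In particular, \(k\) and \(qk\) add without carries.

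Suppose that \(k\) has non-zero digits at places \(a\) and \(a'\ge a+2e\) with \(a'\equiv a\pmod e\). Then \(qk\) has a non-zero digit at \(a+e\). Replacing the first two exponents with
\[
	k_1=k-p^{a'}+p^{a+e},\qquad k_2=qk+p^{a'}-p^{a+e}
\]
yields a monomial on the left of \eqref{E.poly} with \(k_1<k\), which is impossible. So in each class \(\sigma\) of places modulo \(e\), the non-zero digits of \(k\) lie at two consecutive places at most. Their sum \(d_\sigma\) is at most \(p-1\), since \(k+qk\) has no carries. The number \(\sum_{0\le\sigma<e} d_\sigma p^\sigma\) is positive, at most \(q-1\), and congruent to \(k\equiv0\) modulo \(q-1\). Thus all \(d_\sigma\) equal \(p-1\). This is \eqref{E.mu}, so (c) holds. \qed
\end{enumerate}

\begin{Example}
If \(q=p\), the eigenforms among the powers of \(h\) are the \(h^{jp^s}\) with \(1\le j<p\) and \(s\ge0\). If \(q=4\), they are the \(h^n\) with \(n=(4^a+2\cdot4^b)/3\), \(a,b\ge0\). So for \(q=4\) the forms \(h^{11}\), \(h^{43}\) and \(h^{171}=\Delta^{57}\) are eigenforms in every rank.
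\end{Example}

\begin{thebibliography}{99}

\bibitem{Bas} D. Basson, \emph{Hecke operators for higher rank Drinfeld modular forms}, preprint (2023).

\bibitem{BBP} D. Basson, F. Breuer and R. Pink, \emph{Drinfeld modular forms of arbitrary rank}, Mem. Amer. Math. Soc. (2024).

\bibitem{BGP} G. B\"ockle, P. M. Gr\"af and R. Perkins, \emph{A Hecke-equivariant decomposition of spaces of Drinfeld cusp forms via representation theory, and an investigation of its subfactors}, arXiv:2103.13126.

\bibitem{Doty} S. Doty, \emph{The submodule structure of certain Weyl modules for groups of type \(A_n\)}, J. Algebra \textbf{95} (1985), 373--383.

\bibitem{Ful} W. Fulton, \emph{A fixed point formula for varieties over finite fields}, Math. Scand. \textbf{42} (1978), 189--196.

\bibitem{Gek88} E.-U. Gekeler, \emph{On the coefficients of Drinfeld modular forms}, Invent. Math. \textbf{93} (1988), 667--700.

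\bibitem{Gek25} E.-U. Gekeler, \emph{Modular forms for \(\GL(r,\FF_q[T])\): Hecke operators and growth of expansion coefficients}, arXiv:2511.01712.

\bibitem{Gek26} E.-U. Gekeler, \emph{Modular forms for \(\GL(r,\FF_q[T])\): \(t\)-expansions of the basic forms}, arXiv:2601.02034.

\bibitem{GU} O. Gezmi\c{s} and \"O. \"Ulkem, \emph{A family of Hecke eigenforms for Drinfeld modular forms of arbitrary rank}, arXiv:2509.20895.

\bibitem{Lop} B. L\'opez, \emph{A non-standard Fourier expansion for the Drinfeld discriminant function}, Arch. Math. \textbf{95} (2010), 143--150.

\bibitem{Pet13} A. Petrov, \emph{\(A\)-expansions of Drinfeld modular forms}, J. Number Theory \textbf{133} (2013), 2247--2266.

\bibitem{Pet15} A. Petrov, \emph{On hyperderivatives of single-cuspidal Drinfeld modular forms with \(A\)-expansions}, arXiv:1310.1633.

\bibitem{dV} S. de Vries, \emph{Traces of Hecke operators on Drinfeld modular forms for \(\GL_2(\FF_q[T])\)}, with an appendix joint with J. Bergstr\"om, arXiv:2407.04555.

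\end{thebibliography}

\end{document}
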